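\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Det}{\text{-}\mathsf{Det}}
\newcommand{\CA}{\text{-}\mathsf{CA}_0}
\newcommand{\Sep}{\text{-}\mathsf{Sep}}
\newcommand{\Rf}{\Pi^1_3\text{-}\mathsf{Ref}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\II}{\mathsf{II}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The exact limits of determinacy in second- and higher-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

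\begin{document}
\maketitle

\begin{abstract}
Montalb\'an and Shore showed that $\Pi^1_{n+2}\CA$ proves determinacy for the $n$th level of the difference hierarchy over $\Sigma^0_3$, but not for the next level. Uncountably many Wadge classes lie between these levels. For every $n\geq1$ we find the exact limit: $\Pi^1_{n+2}\CA$ proves determinacy for the whole ambiguous class of level $n+1$. We find the corresponding limits in arithmetic of every finite order. It follows that, for $k\geq3$, $\Rf(\Pi^1_k\CA)$ is not equivalent to the determinacy of any Borel Wadge class. We also prove a transfer theorem in the Borel hierarchy: for $4\leq k<\omega$, $\Sigma^0_k$ determinacy implies determinacy for all symmetric differences of a $\Sigma^0_k$ set and a $\Delta^0_{k-1}$ set, and for no larger Wadge class.
\end{abstract}

This paper determines exactly how much determinacy is provable in three families of theories. For a pointclass $\Gamma$, let $\Delta(\Gamma)$ consist of the sets which belong to $\Gamma$ together with their complements. For a theory $\mathsf T$, let $\beta(\mathsf T)$ say that every real belongs to a countable $\beta$-model of $\mathsf T$. Let $\Lambda_m$ be the class of sets
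\[
(B_0\cap A_0)\cup(B_1\setminus A_1),
\]
where $A_0,A_1$ are $\Sigma^0_{m+3}$ and $B_0,B_1$ are disjoint $\Sigma^0_{m+2}$ sets. We prove:

\begin{theorem}\label{main}
Let $1\leq m,n<\omega$. In each of the following cases, $\mathsf T$ proves $\Delta(\Gamma)\Det$, while $\Gamma\Det$ implies $\beta(\mathsf T)$ over $\mathsf{ACA}_0$:
\begin{enumerate}
\item $\mathsf T=\Pi^1_{n+2}\CA$ and $\Gamma=(\Sigma^0_3)_{n+1}$;
\item $\mathsf T=\mathsf{KP}+\text{``$\mathcal P^m(\omega)$ exists''}+\Sigma_n\Sep$ and $\Gamma=(\Sigma^0_{m+3})_{n+1}$; and
\item $\mathsf T=\mathsf{ACA}_0+\Sigma^0_{m+3}\Det$ and $\Gamma=\Lambda_m$.
\end{enumerate}
\end{theorem}

By Wadge's lemma, every Borel Wadge class is either included in $\Delta(\Gamma)$, or includes $\Gamma$ or its dual. So Theorem \ref{main} settles every Borel Wadge class for these theories. Item (3) says, for example, that $\Sigma^0_4\Det$ implies the determinacy of every symmetric difference of a $\Sigma^0_4$ set and a $\Delta^0_3$ set, and that the next Wadge class already yields $\beta$-models of $\Sigma^0_4\Det$.

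Pacheco and Yokoyama \cite{PY}, extending work of Ko{\l}odziejczyk and Michalewski \cite{KM}, matched determinacy axioms with reflection principles for $\mathsf{ACA}_0$, $\Pi^1_1\CA$, $\Pi^1_2\CA$ and $\mathsf Z_2$. Aguilera and Kouptchinsky \cite{AK} did so for full arithmetic of higher orders. The systems between $\Pi^1_2\CA$ and $\mathsf Z_2$ are missing from this list. We show that they cannot be added.

\begin{corollary}\label{nogo}
Let $\mathsf T$ be as in item (1) or (2). Then $\Rf(\mathsf T)$ is not equivalent to $\Theta\Det$ for any class $\Theta$ of Borel sets closed under continuous preimages. In fact, every real belongs to a $\beta$-model in which exactly one of the two holds.
\end{corollary}

Friedman \cite{Fr} showed that Borel determinacy needs iterated power sets, and Martin sharpened the bounds \cite{MaBook}. Welch \cite{We} proved $\Sigma^0_3\Det$ in $\Pi^1_3\CA$, and Montalb\'an and Shore \cite{MS1} proved $(\Sigma^0_3)_n\Det$ in $\Pi^1_{n+2}\CA$. Aguilera and Kouptchinsky \cite{AK} proved $(\Sigma^0_{m+3})_n\Det$ in the theory of item (2). The implications $\Gamma\Det\to\beta(\mathsf T)$ in items (1) and (2) are due to these authors \cite{MS2,AK}, and we only quote them. Our contribution to these two items is to raise the provable determinacy to meet their bounds. Hachtman \cite{Ha1} characterized $\Sigma^0_{m+3}\Det$ by the existence of certain levels of $L$. Both halves of item (3) come from refining his analysis.

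The closest work on finer Wadge classes is by Aguilera and Welch \cite{AW}, who treat the limit for full $\mathsf Z_2$, and by Aguilera \cite{Ag}, who proves general reductions between determinacy axioms and optimal forms of the Martin--Harrington and other transfer theorems. The applications in \cite{Ag} may overlap with the case $n=1$ of item (1), and we claim no priority for that case.

Our method uses games whose moves are monotone quantifiers, which go back at least to Aczel \cite{Ac}. We adapt to them Davis's lemma \cite{Da}, whose connection with monotone induction is due to Hachtman \cite{Ha2}, and Martin's unravelling \cite{Ma}. The upper bounds of \cite{MS1} and the finite-order upper bounds of \cite{AK} receive short proofs along the way.

Section \ref{prelim} fixes notation and states the results we quote. Section \ref{arenas} contains the combinatorial lemmas. Items (1), (2) and (3) are proved in sections \ref{second}, \ref{higher} and \ref{transfer}, and Corollary \ref{nogo} in section \ref{reflection}.

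\section{Preliminaries}\label{prelim}
\subsection{Reverse Mathematics}
We follow \cite{Si} for second-order arithmetic and \cite{Ba} for admissible sets. As in \cite{AK}, $\mathsf{KP}$ includes infinity and full foundation, and $\mathsf{KP}^m$ is $\mathsf{KP}+$``$\mathcal P^m(\omega)$ exists''. A $\beta$-model of a set theory is a well-founded model. For $j\geq1$, $\Sigma_j$ denotes the L\'evy class in set theory and $\Sigma^1_{j+1}$ in arithmetic. Parameters are allowed.

For $r\geq1$, let $(\mathrm{El}_r)$ be the following hypothesis.
\begin{itemize}
\item In arithmetic: every set belongs to a coded $\beta_{r+1}$-model.
\item In set theory: $\mathsf{KP}$ holds, $V=L[z]$ for a real $z$, and every set belongs to some $L_\alpha[z]\prec_{\Sigma_r}V$.
\end{itemize}
By taking least witnesses in such a submodel, $(\mathrm{El}_r)$ gives separation, set-indexed choice and dependent choice for $\Sigma_r$ formulas. Hence, for $j\leq r$, $\Sigma_j$ is closed under quantification over the elements of a set.

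\begin{lemma}\label{wlog}
To prove a $\Pi^1_3$ sentence in $\Pi^1_{r+1}\CA$, we may assume $(\mathrm{El}_r)$. To prove one in $\mathsf{KP}^m+\Sigma_r\Sep$, we may assume $(\mathrm{El}_r)$ and that $\aleph_m$ exists.
\end{lemma}
\begin{proof}
In arithmetic, $(\mathrm{El}_r)$ is equivalent to strong $\Sigma^1_{r+1}$-$\mathsf{DC}_0$, which is $\Pi^1_4$-conservative over $\Pi^1_{r+1}\CA$ \cite[VII.6, VII.7]{Si}.

In set theory, let $z$ instantiate the outer quantifier. Pass to $L[z]$, cut at its $\aleph_{m+1}$ if that exists. This model has largest cardinal $\aleph_m$. We check $(\mathrm{El}_i)$ in it by induction on $i\leq r$. Collection for $\Sigma_{i-1}$ formulas gives a $\Sigma_i$ Skolem function. The hull of any level above $\aleph_m$ is transitive. By $\Sigma_i$-separation in the original universe, the hull is isomorphic to a set structure. So it is a set, and by condensation it is a level. Finally, $\Sigma^1_2$ statements pass from this model to the universe.
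\end{proof}

We use the following standard consequences of condensation. Suppose that $\kappa=\mu^+$ in a limit level of $L[z]$, or in $L[z]$ itself, with $\mu$ infinite. Then, in that model, $\kappa$ is regular and $L_\kappa[z]$ contains all its subsets of size at most $\mu$. The ordinal $\kappa$ is an admissible limit of admissibles, and $L_\kappa[z]$ computes the smaller cardinals correctly.

\subsection{Reflection Principles}
As in \cite{PY}, $\Rf(\mathsf T)$ asserts the truth of all $\Pi^1_3$ theorems of $\mathsf T$. It holds in every $\omega$-model of $\mathsf T$, since all proofs in such a model are standard.

\subsection{Determinacy Axioms}
Pointclasses are boldface unless we say otherwise. Put $(\Sigma^0_k)_0=\{\emptyset\}$, and let $(\Sigma^0_k)_{n+1}$ consist of the sets $B\setminus A$ with $B\in\Sigma^0_k$ and $A\in(\Sigma^0_k)_n$. The axiom $\Gamma\Det$ concerns Gale--Stewart games on $\mathbb N$. A code for a $\Delta(\Gamma)$ set is a pair of $\Gamma$-codes for complementary sets. In a $\Lambda_m$-code, $B_0$ and $B_1$ are made disjoint by the usual reduction procedure. All our determinacy axioms are $\Pi^1_3$ sentences.

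The sets $B$, or $B_0$ and $B_1$, from the codes of a set and of its complement together cover the space. This gives the only facts about ambiguous classes that our determinacy proofs use:
\begin{itemize}
\item[(C1)] If $A\in\Delta((\Sigma^0_{k+1})_{n+1})$, the space is a countable union of $\Pi^0_k$ sets, on each of which $A$ or its complement agrees with a $(\Sigma^0_{k+1})_n$ set.
\item[(C2)] If $A\in\Delta(\Lambda_m)$, the space is a countable union of $\Pi^0_{m+1}$ sets, on each of which $A$ or its complement agrees with a $\Sigma^0_{m+3}$ set.
\end{itemize}
By making the pieces in (C2) disjoint, we see that $\Delta(\Lambda_m)$ is the class of symmetric differences of a $\Sigma^0_{m+3}$ set and a $\Delta^0_{m+2}$ set.

The following gives the second assertion of Theorem \ref{main} for items (1) and (2).

\begin{theorem}[{\cite[Theorem 1.10]{MS2}, \cite[Theorem 1.4]{AK}, relativized}]\label{quoted}
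Let $m,n\geq1$. Over $\mathsf{ACA}_0$:
\begin{enumerate}
\item $(\Sigma^0_3)_{n+1}\Det$ implies $\beta(\Delta^1_{n+3}\CA)$; and
\item $(\Sigma^0_{m+3})_{n+1}\Det$ implies $\beta(\mathsf{KP}^m+\Sigma_{n+1}\text{-collection}+\Delta_{n+1}\Sep)$.
\end{enumerate}
\end{theorem}

\section{Arenas and derived games}\label{arenas}
In this section we argue in ordinary set theory. We count the separation and choice needed when we apply the lemmas.

Let $T$ be a set of finite sequences with a least element, its \emph{root}. We do not require $T$ to be closed under initial segments. Let $\suc(p)$ be the set of minimal proper extensions of $p$ in $T$. For $W\subseteq T$, let $[W]$ be the set of infinite sequences with infinitely many initial segments in $W$. These are the \emph{runs} of $W$.

Every $\Pi^0_2$ subset of $[T]$ has the form $[W]$. Indeed, write it as $\bigcap_iO_i$ with $O_i$ open. At each position, take the largest $l$, at most the depth of the position, such that $O_0,\dots,O_{l-1}$ have been entered. Let $W$ consist of the positions where $l$ increases.

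\begin{definition}
An \emph{arena} $\cT$ on $T$ assigns to each $p\in T$ and each player an upward closed family of subsets of $\suc(p)$, called that player's \emph{options} at $p$. It is \emph{total} if, for every $p$ and every $Y\subseteq\suc(p)$, either $Y$ is an option for $\I$ or $\suc(p)\setminus Y$ is an option for $\II$.

A \emph{strategy} for a player is a downward closed $S\subseteq T$ which contains the root and is such that $S\cap\suc(p)$ is an option for that player at every $p\in S$. Given a payoff set $A$, a strategy for $\I$ is \emph{winning} if $[S]\subseteq A$, and a strategy for $\II$ is winning if $[S]\cap A=\emptyset$. The arena is \emph{determined} if at least one player has a winning strategy.
\end{definition}

A Gale--Stewart game is a total arena: the player to move has all nonempty sets as options, and the other player has only $\suc(p)$. In general, options of the two players need not meet, so both players may win. Arenas formed from subsets of $T$ inherit the payoff set. For Borel $A$, the inclusion $[S]\subseteq A$ is equivalent to the well-foundedness of a tree formed from $S$ and the code of $A$. So it is $\Delta_1$ under $(\mathrm{El}_1)$.

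Write $\cT_p$ for the part of $\cT$ with root $p$. Suppose that $E$ is an antichain of proper extensions of $q$, and that $Y\subseteq E$. Form $\cT(q,E,Y)$ from $\cT_q$ by deleting all proper extensions of members of $E$, and awarding the positions in $Y$ to $\I$ and those in $E\setminus Y$ to $\II$. At a position \emph{awarded} to a player, that player has the option $\emptyset$ and the opponent has no option. This operation preserves totality.

\begin{definition}
The \emph{derived arena} $\cT/W$ has as positions the root of $T$ and the members of $T\cap W$. Let $E_q$ be the set of successors of $q$ among these positions. The arenas $\cT(q,E_q,Y)$ are its \emph{rounds}. At $q$, the set $Y$ is an option for $\I$ iff $\I$ wins this round, and $E_q\setminus Y$ is an option for $\II$ iff $\II$ wins it.
\end{definition}

A strategy contains no position awarded to the opponent, so these families are upward closed. The derived arena is total exactly when all its rounds are determined.

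\begin{lemma}\label{glue}
A player who wins $\cT/W$ wins $\cT$.
\end{lemma}
\begin{proof}
Let $U$ be the winning strategy. For each $q\in U$, choose a winning strategy $S_q$ for the round that makes $U\cap E_q$ an option. Then $S_q\cap E_q\subseteq U$. Start with the strategy chosen at the root, and continue with $S_q$ whenever a position $q\in U$ is reached. Every resulting run is a run of $U$ or of a single $S_q$.
\end{proof}

Let $\cT^*$ have the same options for $\I$ as $\cT$, and let its options for $\II$ at $p$ be the sets that meet every option for $\I$ at $p$. This arena is always total.

For $Z\subseteq T$, let $\cT^Z$ be $\cT$ with every set made an option for $\I$ at the positions in $Z$. Let $\overline Z$ be the set of $p$ such that $\I$ wins $\cT^Z_p$. Call $Z$ \emph{saturated} if $\overline Z=Z$. The set $\overline Z$ includes $Z$. It is saturated, because $\I$ can switch strategies on first reaching $\overline Z$. If $\cT$ is total, then
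\begin{equation}\label{stay}
\text{$\suc(p)\setminus Z$ is an option for $\II$ whenever $Z$ is saturated and $p\notin Z$.}
\end{equation}
Otherwise $\suc(p)\cap Z$ would be an option for $\I$, which puts $p$ in $\overline Z$.

\begin{lemma}\label{davis}
Let $Z$ be saturated, $p\notin Z$ and $W\subseteq T$. Suppose that $(\cT^Z_p/W)^*$ is determined. Then there is a saturated $Z'\supseteq Z$ such that $p\notin Z'$ and every run in $A\cap[W]$ extending $p$ meets $Z'$ above $p$.
\end{lemma}
\begin{proof}
Put $\cD=\cT^Z_p/W$. If $\I$ won $\cD^*$, Lemma \ref{glue} would give $p\in Z$. So $\II$ has a winning strategy $U$ in $\cD^*$. Let
\[
Z_1=Z\cup\{q\in W: q\supsetneq p,\ q\notin U\},\qquad Z'=\overline{Z_1}.
\]
A run in $[W]$ which extends $p$ and avoids $Z_1$ above $p$ is a run of $U$, and so is not in $A$.

It remains to show that $p\notin Z'$. Suppose that $S$ wins $\cT^{Z_1}_p$ for $\I$, and let $q\in S\cap U$. The arenas $\cT^{Z_1}$ and $\cT^Z$ agree from $q$ until $E_q$ is reached. So the corresponding part of $S$ shows that $S\cap E_q$ is an option for $\I$ in $\cD$. Hence it meets $U\cap E_q$. Starting from $p$, we obtain a run of $S\cap U$. This run is both in $A$ and outside $A$, a contradiction.
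\end{proof}

\begin{lemma}\label{iterate}
Let $\cT$ be total and $A\subseteq\bigcup_k[W_k]$. Suppose that $(\cT^Z_p/W_k)^*$ is determined for all $Z$, $p$ and $k$. Then $\cT$ is determined.
\end{lemma}
\begin{proof}
Suppose that $\I$ does not win. We build a strategy for $\II$ level by level, attaching to each of its positions $p$ a saturated set $Z_p$ with $p\notin Z_p$. Attach $\overline\emptyset$ to the root. At a position $p$ of depth $k$, apply Lemma \ref{davis} to $Z_p$ and $W_k$ to obtain $Z'$. Use the option $\suc(p)\setminus Z'$ given by \eqref{stay}, and attach $Z'$ to its members.

The attached sets increase along any run. So a run of this strategy through $p$ avoids $Z'$ above $p$, and is not in $A\cap[W_k]$. As $k$ is arbitrary, the strategy is winning.
\end{proof}

Lemma \ref{iterate} uses the operation $*$, which costs one quantifier. When the sets $[W_k]$ cover all runs, we can avoid this cost by using a well-founded induction.

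Given $\cT$ and $(W_k)_k$, define a tree $R$ of finite sequences of positions as follows. Let $p_s$ be the last entry of $s$, or the root of $T$ if $s$ is empty. Let $F_s$ be the set of minimal proper extensions of $p_s$ in $\bigcup_{k<|s|}W_k$. The empty sequence is in $R$. For $s\in R$, put $s^\frown q$ in $R$ iff $q\supsetneq p_s$ and no $q'\subseteq q$ is in $F_s$. An \emph{$s$-game} is an arena $\cG=\cT(p_s,F_s,Y)$, where $Y\subseteq F_s$. For such an arena put
\[
\cG'=\cG/(W_{|s|}\cup\suc(p_s)).
\]
The only $s$-game for empty $s$ is $\cT$.

\begin{lemma}\label{cover}
Suppose that $[T]=\bigcup_k[W_k]$. Then $R$ is well-founded. If $\cG$ is an $s$-game, all runs of $\cG'$ lie in $[W_{|s|}]$. Each round of $\cG'$ either has at most one move, or is an $s^\frown q$-game for some $s^\frown q\in R$.
\end{lemma}
\begin{proof}
A branch $q_0\subsetneq q_1\subsetneq\cdots$ of $R$ would give a run which, for every $k$, never meets $W_k$ above $q_k$. There is no such run. The claim about the runs of $\cG'$ is immediate.

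The rounds at $p_s$ and at members of $F_s$ have at most one move. For any other position $q$ of $\cG'$ we have $s^\frown q\in R$. A round at $q$ stops at the first later position in $\bigcup_{k\leq|s|}W_k$, so it is an $s^\frown q$-game.
\end{proof}

Note that, when $\cT$ is total, these rounds with at most one move are determined.

\section{The $\Pi^1_{n+2}\CA$ Case}\label{second}
In this section we prove item (1) of Theorem \ref{main}. By Theorem \ref{quoted}, it suffices to show:

\begin{theorem}\label{thm2}
For $n\geq1$, $\Pi^1_{n+2}\CA$ proves $\Delta((\Sigma^0_3)_{n+1})\Det$.
\end{theorem}

The next proposition is a scheme, in which the options are given by formulas. It holds both in arithmetic and in set theory.

\begin{proposition}\label{count}
Assume $(\mathrm{El}_r)$, and let $j\geq1$ and $j+n\leq r$. Let $\cT$ be a total arena in which one of the players has $\Sigma_j$ options and a $(\Sigma^0_3)_n$ winning condition. Then $\cT$ is determined.
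\end{proposition}
\begin{proof}
We use induction on $n$, for all $j$ at once. By symmetry, call that player $\I$. The statement that $\I$ wins $\cT^Z_p$ is $\Sigma_j$, and so is the statement that $\I$ wins a given round of $\cT^Z_p/W$. Thus the sets $\overline Z$ exist, and the choices of strategies for $\I$ made in section \ref{arenas} are available.

If $n=0$, then $A=\emptyset$. Either $\I$ wins, or $\II$ wins by staying outside $\overline\emptyset$, using \eqref{stay}.

Let $n>0$. Write $A=B\setminus A'$, where $B=\bigcup_k[W_k]$ and $A'\in(\Sigma^0_3)_{n-1}$. In $(\cT^Z_p/W_k)^*$ the options of $\II$ are $\Pi_j$, since $Y$ is such an option iff its complement is not an option for $\I$. All runs of this arena lie in $B$, so the winning condition of $\II$ is $A'$. The induction hypothesis, applied to $\II$ with $j+1$ and $n-1$, shows that this arena is determined.

Now follow the proof of Lemma \ref{iterate}. The requirements on $Z'$ in Lemma \ref{davis} are $\Pi_j$, and $j<r$. So $\Sigma_r$ choice and dependent choice suffice to construct the strategy.
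\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{wlog}, assume $(\mathrm{El}_{n+1})$. Let $\cT$ be the given Gale--Stewart game. By (C1), we have $[T]=\bigcup_k[W_k]$, where on each $[W_k]$ one of the players has a $(\Sigma^0_3)_n$ winning condition.

The statement ``some $s$-game is not determined'' is $\Sigma^1_3$. As $n\geq1$, it defines a subset of $R$. Suppose that this subset is nonempty. By Lemma \ref{cover}, it has an element $s$ with no proper extension in it.

Let $\cG$ be any $s$-game. All rounds of $\cG'$ are determined, so $\cG'$ is total. The rounds are parts of the original Gale--Stewart game, so the options of \emph{both} players in $\cG'$ are $\Sigma^1_2$. Proposition \ref{count}, with $j=1$, shows that $\cG'$ is determined. By Lemma \ref{glue}, so is $\cG$. This contradicts the choice of $s$. Hence all $s$-games are determined, and $\cT$ is one of them.
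\end{proof}

\section{The Higher-Order Case}\label{higher}
In this section we prove item (2) of Theorem \ref{main}, by showing:

\begin{theorem}\label{thmh}
For $m,n\geq1$, $\mathsf{KP}^m+\Sigma_n\Sep$ proves $\Delta((\Sigma^0_{m+3})_{n+1})\Det$.
\end{theorem}

Here one less level of separation is available than in section \ref{second}. That power sets allow such a saving was found in \cite{Ha1,AK}. We need it for both players at once, and obtain it from a symmetric form of unravelling.

Work in $L[z]$, and let $\kappa=\mu^+$ and $H=L_\kappa[z]$. An arena is \emph{small} (over $H$) if $T\subseteq H$, every option includes an option which belongs to $H$, and the assignment of the options in $H$ to players and positions is a set.

In a small arena, every strategy includes a strategy in $H$: use the least suitable option in $H$ at each position reached. All runs also lie in $H$. Hence being an option, and having a winning strategy, are first-order over $H$ with the relevant sets as predicates. They are therefore $\Delta_0$ properties. If $\cT$ is small, then so are $\cT^Z_p$, $\cT(q,E,Y)$ and $\cT/W$.

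\begin{proposition}\label{small}
Assume $(\mathrm{El}_n)$, where $n\geq1$. A small total arena in which one player has a $(\Sigma^0_3)_n$ winning condition is determined.
\end{proposition}
\begin{proof}
Repeat the inductive step of Proposition \ref{count}. The options of $\II$ in $(\cT^Z_p/W_k)^*$ are now $\Delta_0$. So this arena is determined by Proposition \ref{count}, applied with $j=1$ and $n-1$. The requirements on $Z'$ are $\Delta_0$ as well.
\end{proof}

\begin{lemma}\label{unravel}
Let $\cT$ be a total arena with $T\in H$ whose options form a set. Let $O_0,O_1,\dots$ be open subsets of $[T]$. Then there are a small total arena $\widetilde\cT$ and a continuous $\pi:[\widetilde T]\to[T]$ such that:
\begin{enumerate}
\item each $\pi^{-1}O_l$ is clopen; and
\item from any strategy $\widetilde S$ in $\widetilde\cT$ we can define a strategy $S$ in $\cT$, for the same player, with $[S]\subseteq\pi[\widetilde S]$.
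\end{enumerate}
\end{lemma}
\begin{proof}
Identify $O_l$ with an upward closed subset of $T$. Positions of $\widetilde\cT$ are finite sequences of \emph{states} $(p,f)$, where $p\in T$ and $f=(f_0,\dots,f_{l-1})$ is a sequence of functions from pairwise disjoint subsets of $T$ to $\{\I,\II\}$. The first state consists of the root and the empty sequence. If $p\in\dom f_i$, the game stops and is awarded to $f_i(p)$. Otherwise it continues, alternating the following two steps.

In an \emph{ordinary step}, the next states are $(p',f)$ for $p'\in\suc(p)$. The options are copied from $\cT$.

In \emph{decision $l$}, take the minimal $q\supseteq p$ in $O_l$, and let $E$ consist of those for which no $q'\subseteq q$ lies in any $\dom f_i$. The next states are the \emph{jumps} $(q,f^\frown\emptyset)$ for $q\in E$, and the states $(p,f^\frown g)$ for $g:E\to\{\I,\II\}$. The options of a player $P$ are the supersets of the sets
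\begin{equation}\label{option}
\{(p,f^\frown g)\}\cup\{(q,f^\frown\emptyset):g(q)=P\},\qquad g:E\to\{\I,\II\}.
\end{equation}

This arena is small. To check totality at a decision, let $Y$ be a set of successors, and put $g(q)=\I$ iff the jump to $q$ is in $Y$. If $(p,f^\frown g)\in Y$, then $Y$ is an option for $\I$. If not, the complement of $Y$ is an option for $\II$.

Let $\pi$ send a run to the union of its first coordinates. A run never stops, so its image avoids all the sets $\dom f_i$ that occur in it. Hence the image is in $O_l$ iff decision $l$ is a jump. This proves (1).

For (2), let $\widetilde S$ be a strategy for $P$. At each decision in $\widetilde S$, fix the least $g$ for which the set \eqref{option} lies in $\widetilde S$. As the game in $\cT$ proceeds, maintain a position of $\widetilde S$ whose last state has the current position of $\cT$ as its first coordinate. At an ordinary step, copy the option of $\widetilde S$. At a decision, move to the state given by the fixed $g$.

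Suppose that the maintained position stops, with $p\in\dom f_i$. Since it lies in $\widetilde S$, we have $f_i(p)=P$. Return to decision $i$ and take the jump to $p$ instead. This position is in $\widetilde S$ by \eqref{option}. It is not stopped, and an ordinary step is due. This defines $S$.

Along a run $x$ of $S$, once all earlier decisions are final, decision $i$ changes at most once. So the maintained positions converge to a run of $\widetilde S$ whose image is $x$.
\end{proof}

We give $\widetilde\cT$ the payoff $\pi^{-1}A$, so that winning strategies project to winning strategies. If the $O_l$ list all open sets in the codes of countably many $\Sigma^0_{k+1}$ sets, where $k\geq1$, then the preimages of these sets are $\Sigma^0_k$.

\begin{proof}[Proof of Theorem \ref{thmh}]
By Lemma \ref{wlog}, assume that $(\mathrm{El}_n)$ holds and that $\aleph_m$ exists. Apply Lemma \ref{unravel} with $\kappa=\aleph_1,\dots,\aleph_m$ in turn. This reduces the given game to a small total arena with a $\Delta((\Sigma^0_3)_{n+1})$ payoff.

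Now repeat the proof of Theorem \ref{thm2}. All $s$-games $\cG$ and all arenas $\cG'$ are small. So ``some $s$-game is not determined'' is $\Sigma_1$, and Proposition \ref{small} replaces Proposition \ref{count}.
\end{proof}

\section{The $\Sigma^0_{m+3}\Det$ Case}\label{transfer}
Fix $m\geq1$. In this section we prove item (3) of Theorem \ref{main}:

\begin{theorem}\label{thmt}
Over $\mathsf{ACA}_0$:
\begin{enumerate}
\item $\Sigma^0_{m+3}\Det$ is equivalent to $\Delta(\Lambda_m)\Det$; and
\item $\Lambda_m\Det$ implies $\beta(\mathsf{ACA}_0+\Sigma^0_{m+3}\Det)$.
\end{enumerate}
\end{theorem}

These determinacy axioms imply $\Pi^1_1$-$\mathsf{TR}_0$ \cite{Ta}. So we may use coded transitive sets and Shoenfield absoluteness as in \cite[VII.3, VII.4]{Si}, and there is a limit of admissibles above any ordinal.

\begin{definition}
An \emph{$m$-model} is a limit level $L_\delta[z]$ in which $\aleph_m$ exists and every tree on $\aleph_m$ has an infinite branch or a rank function.
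\end{definition}

By a rank function we always mean the canonical one. For $m=1$, these are the models in Hachtman's characterization of $\Sigma^0_4\Det$ \cite{Ha1}. We need more than that characterization in both directions, so we give full proofs.

\subsection{Strategies from Models}
\begin{proposition}\label{upper}
$\Pi^1_1\CA$ proves that every $\Delta(\Lambda_m)$ game with a code in a countable $m$-model is determined.
\end{proposition}

Fix such a model $C=L_\delta[z]$. Let $\kappa=\aleph_m^C$ and $H=L_\kappa[z]$. Well-foundedness of trees on $H$ is absolute for $C$. So a strategy on a subset of $H$ which is winning in $C$ is really winning. For small arenas, Lemmas \ref{glue}, \ref{davis} and \ref{unravel} hold in $C$, since their constructions are first-order over $H$ with predicates from $C$.

For an arena $\cT$ of $C$, let $\cT^+$ be the arena in the real world whose options are all supersets of the options in $C$. Part (2) of Lemma \ref{unravel} also takes strategies in $(\widetilde\cT)^+$ to strategies in $\cT^+$, where $\widetilde\cT$ is computed in $C$. Indeed, its proof uses only the form of the options. The description of $\pi^{-1}O_l$ is valid for all runs, whether or not they are in $C$.

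\begin{lemma}\label{rank}
In $C$, let $\cD$ be a small arena in which every run is won by $\I$. Then $\cD^*$ is determined in $C$.
\end{lemma}
\begin{proof}
Work in $C$. For a position $q$, let $K_q$ be the tree of sequences $(Y_0,\dots,Y_l)$ from $H$ such that $Y_0=\{q\}$, each $Y_{i+1}$ consists of successors of members of $Y_i$, and $Y_{i+1}$ includes an option for $\I$ at every member of $Y_i$. A branch of $K_q$ gives a winning strategy for $\I$ from $q$. The sum of those $K_q$ that have no branch has a rank function $\rk$. Let $\rho(q)$ be the rank of $K_q$, or $\infty$ if it has a branch.

We claim that the last entry $Y$ of any ranked node $t$ contains some $q'$ with $\rho(q')\leq\rk(t)$. Take a counterexample of least rank. For each $q'\in Y$, choose a node $(\{q'\},Y_{q'})$ of $K_{q'}$ which lies on a branch or has rank at least $\rk(t)$. If $q''\in Y_{q'}$, restricting later entries to extensions of $q''$ shows that $\rho(q'')\geq\rk(t)$. The union of the $Y_{q'}$ is in $H$. Appending it to $t$ gives a counterexample of smaller rank. This proves the claim.

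Apply the claim to the nodes $(\{q\},Y)$. If $\rho(q)<\infty$, it shows that the set of successors of $q$ with smaller $\rho$ meets every option for $\I$. So if $\rho$ is not $\infty$ at the root, $\II$ has a strategy in $\cD^*$ with no runs.
\end{proof}

\begin{lemma}\label{semi}
In $C$, let $\cT$ be a total arena with $T\in H$ whose options form a set, and let a player $P$ have a $\Sigma^0_4$ winning condition. Then either $P$ has a winning strategy in $H$, or the opponent wins $\cT^+$.
\end{lemma}
\begin{proof}
Say $P=\I$. Unravel $\cT$ in $C$ to a small total arena $\widetilde\cT$ with a $\Sigma^0_3$ payoff $\bigcup_k[W_k]$. If $\I$ wins $\widetilde\cT$ in $C$, the projected strategy is a subset of $T$ in $C$, and so is in $H$.

Suppose not. Every run of $\widetilde\cT^Z_p/W_k$ is won by $\I$. So, by Lemma \ref{rank}, Lemma \ref{davis} applies in $C$ to each $W_k$. Carry out the recursion of Lemma \ref{iterate} outside $C$, taking at each position the least set $Z'\in C$ that $C$ considers suitable. The assertion that every run of $W_k$ extending $p$ meets $Z'$ above $p$ expresses the well-foundedness of a tree, so it is absolute. We obtain a winning strategy for $\II$ in $(\widetilde\cT)^+$, and project it to $\cT^+$.
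\end{proof}

The opponent's strategy need not belong to $C$. However, Lemma \ref{semi} lets $C$ \emph{name} a winner, by a first-order formula over $H$. This is enough to follow the induction of Lemma \ref{cover}.

\begin{proof}[Proof of Proposition \ref{upper}]
Unravel the game $m-1$ times in $C$. By (C2), we obtain a total arena $\cT$, definable over $H$, and a covering $[T]=\bigcup_k[W_k]$, such that on each $[W_k]$ a player $P_k$ has a $\Sigma^0_4$ winning condition. The set $T$, the sequence of these data, and the tree $R$ of Lemma \ref{cover} all belong to $H$.

By recursion on $R$, we define in $C$ a player $v(\cG)$ for every $s$-game $\cG$ of $C$. For a round with at most one move, let $v$ be $\I$ if $\I$ wins it, and $\II$ otherwise. So, when we come to $\cG$, the function $v$ is already defined on all rounds of $\cG'$ that belong to $C$.

Define an arena $\cG^v$ on the positions of $\cG'$ as follows. Whenever $v(\cG(q,E_q,Y))=\I$, the supersets of $Y$ are options for $\I$ at $q$. Whenever this value is $\II$, the supersets of $E_q\setminus Y$ are options for $\II$ at $q$. There are no other options. Then $\cG^v$ is total in $C$. Let $v(\cG)$ be $P_{|s|}$ if that player has a winning strategy for $\cG^v$ in $H$, and the other player if not.

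An $s$-game is specified by a pair $(s,Y)\in H$. Each stage of the recursion is uniformly first-order over $H$, with the earlier stages as a predicate. The rank of $R$ is less than $\kappa$. So the recursion is completed within $L_{\kappa\cdot2}[z]$. This level is included in $C$, because $C$ contains a tree on $\kappa$ of rank $\kappa\cdot2$ and hence its rank function.

Now we show outside $C$, by induction on $R$, that $v(\cG)$ wins $\cG^+$. By Lemma \ref{semi}, $v(\cG)$ wins $(\cG^v)^+$. By the induction hypothesis, every option of $(\cG^v)^+$ is an option of the same player in $(\cG^+)'$. So $v(\cG)$ wins $(\cG^+)'$, and wins $\cG^+$ by Lemma \ref{glue}. In particular, $\cT^+$ is determined. Projecting $m-1$ times gives a winning strategy for the original game.

The strategies of Lemma \ref{semi} are uniformly arithmetical in the elementary diagram of $C$, and gluing is an arithmetical operation. So the strategies for the $\cG^+$ are defined by arithmetical transfinite recursion along $R$. That they are winning is a $\Pi^1_1$ statement. Thus the induction is available in $\Pi^1_1\CA$.
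\end{proof}

\subsection{Models from Strategies}
We use Friedman's method of comparing $\omega$-models \cite{Fr}, as refined in \cite{MaBook,Ha1}. Fix a real $z$, and write $L_\alpha$ for $L_\alpha[z]$. Admissibility and lightface classes are relative to $z$. Let $\kappa^{\mathrm{ad}}$ be the least admissible above $\kappa$. Call $\kappa$ \emph{good} if it is the $\aleph_m$ of an $m$-model $L_\delta$. We will use the hypothesis
\[
\text{no ordinal is a limit of good ordinals.}\tag{$\dagger$}
\]

\begin{lemma}\label{good}
\begin{enumerate}
\item If $\kappa$ is good, this is witnessed by some $\delta<\kappa^{\mathrm{ad}}$.
\item Assume $(\dagger)$. If $\beta$ is admissible and $\mu=\aleph_m^{L_\beta}$ exists, then $\mu$ is not good and $\beta=\mu^{\mathrm{ad}}$. In particular, $\mu$ is the largest cardinal of $L_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that there is a witness $\delta\geq\kappa^{\mathrm{ad}}$. A tree on $\kappa$ in $L_{\kappa^{\mathrm{ad}}}$ then either has a branch in $L_\kappa$, or is well-founded and so has a rank function in $L_{\kappa^{\mathrm{ad}}}$. This is a $\Pi_2$ statement, and it reflects to a smaller limit level.

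(2) If $\mu$ were good, a witness would belong to $L_\beta$ by (1). Collapsing its countable elementary submodels inside $L_\beta$ would give good ordinals cofinal in $\aleph_1^{L_\beta}$. So $\mu$ is not good. If $\mu^{\mathrm{ad}}<\beta$, then every tree on $\mu$ in $L_{\mu^{\mathrm{ad}}}$ is ranked there or has a branch in $L_\beta$, and hence in $L_\mu$. That would make $\mu$ good.
\end{proof}

Let $\mathsf T_0$ consist of $V=L[z]$, the diagram of $z$, the foundation scheme, and ``every set belongs to an admissible level''. We present models by their elementary diagrams on $\mathbb N$.

A \emph{contest} is a pair $(M,N)$ of $\omega$-models of $\mathsf T_0$ such that exactly one is well-founded, and the order type $\beta$ of the standard ordinals of the other is an ordinal of the well-founded one. We identify $L_\beta$ with its copies in both models. The ordinal $\beta$ is admissible, and the ill-founded model has no least nonstandard ordinal. A \emph{referee} is a set of pairs which contains a contest $(M,N)$ iff $M$ is well-founded. Its behaviour on other pairs does not matter.

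\begin{lemma}\label{friedman}
Let $\Gamma$ be $\Sigma^0_{m+3}$ or $\Lambda_m$. If $\Gamma\Det$ holds, then there is no lightface $\Gamma$ referee.
\end{lemma}
\begin{proof}
Suppose that there is one. Given an index $e$ for a lightface $\Gamma$ game, let $\mathsf U_e$ say that $\mathsf T_0$ holds, that game $e$ is determined, and that no level satisfies both statements.

Consider the following game. Each player must play a complete consistent extension of $\mathsf U_e$ whose term model is an $\omega$-model. This is a $\Pi^0_2$ requirement. If $\I$ fails it, $\II$ wins. Otherwise $\I$ wins iff $\II$ fails it, or the two theories are equal, or the pair of term models is in the referee. The game is in $\Gamma$, uniformly in $e$. By the recursion theorem, we may assume that it is game $e$.

By determinacy and Shoenfield absoluteness, there is a least $\gamma$ such that $L_\gamma$ contains a winning strategy $\sigma$. Let $\alpha$ be the least limit of admissibles above $\gamma$. Then $L_\alpha$ is the only well-founded model of $\mathsf U_e$, and it is pointwise definable by condensation. The standard part $\beta$ of an ill-founded $\omega$-model of $\mathsf U_e$ satisfies $\beta\leq\alpha$, by the minimality clause. Since $\alpha$ is not admissible, $\beta<\alpha$. So such a model forms a contest with $L_\alpha$.

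It follows that $\I$ wins by playing $\mathrm{Th}(L_\alpha)$, so $\sigma$ is a strategy for $\I$. If $\II$ plays $\mathrm{Th}(L_\alpha)$, then $\sigma$ must play the same theory. Hence $\sigma$ computes $\mathrm{Th}(L_\alpha)$, by playing against a copying opponent. As $\sigma\in L_\alpha$, this contradicts Tarski's theorem.
\end{proof}

We now describe how to recognize the common part of a contest. A \emph{$j$-match} consists of limit ordinals $\omega=\mu_0<\dots<\mu_j$ of $M$ and $\omega=\nu_0<\dots<\nu_j$ of $N$ such that $L^M_{\mu_i}\cong L^N_{\nu_i}$ for all $i\leq j$, and such that, for $i<j$, $L_{\mu_{i+1}}$ satisfies ``every set has size at most $\mu_i$'' and likewise for the $\nu_i$. In a contest this implies $\mu_i=\nu_i<\beta$.

Elements $x\in M$ and $y\in N$ \emph{correspond} over the match if there are surjections $f:\mu_j\to L^M_\gamma$ in $M$ and $g:\nu_j\to L^N_{\gamma'}$ in $N$ such that $f(\xi)\mapsto g(\xi)$ is an isomorphism taking $x$ to $y$. This implies $x=y\in L_\beta$. An element is \emph{common} over the match if it corresponds to something. If $L_\beta$ contains a surjection from $\mu_j$ onto $L_\gamma$, then all elements of $L_\gamma$ are common.

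On contests, being a $j$-match is $\Pi^0_{j+2}$, the identification of ordinals below $\mu_j$ with ordinals below $\nu_j$ is $\Sigma^0_{j+1}$, and correspondence is $\Sigma^0_{j+2}$. To see this, note that the identification is computable for $j=0$, and that the bound for correspondence follows from the bound for the identification. Suitable ordinals $\mu_{j+1},\nu_{j+1}$ extend a $j$-match iff every element of either level corresponds to an element of the other. This is $\Pi^0_{j+3}$, and correspondence then gives the new identification.

Assume $(\dagger)$. By Lemma \ref{good}, the infinite cardinals of $L_\beta$ are $\mu_0,\dots,\mu_j$ for some $j\leq m$. They form a $j$-match over which all of $L_\beta$ is common. We call $j$ the \emph{type} of the contest.

\begin{lemma}\label{inner}
Assume $(\dagger)$. There is a lightface $\Sigma^0_{m+3}$ set $A$ such that, for every contest $(M,N)$:
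\begin{enumerate}
\item if $(M,N)\in A$, then $M$ is well-founded; and
\item if $M$ is well-founded and $\beta$ is not good, then $(M,N)\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $(M,N)$ in $A$ if one of the following holds.
\begin{itemize}
\item[(a)] For some $j\leq m-2$ there are a $j$-match and a limit ordinal $b>\mu_j$ of $M$ such that $L^M_b$ satisfies ``every set has size at most $\mu_j$'' and all its elements are common, but no ordinal of $N$ extends the match together with $b$.
\item[(b)] Over some $(m-1)$-match, all finite initial segments of an $\omega$-sequence in $M$ correspond to nodes of a single tree that $N$ considers well-founded.
\item[(c)] Over some $(m-1)$-match, all nodes of a tree $K\in M$ correspond to nodes of a single tree that $N$ considers well-founded. Moreover, $K$ has a rank $\gamma$ in $M$, and there is $X\in L^M_\gamma$ such that every $X'\in N$ disagrees with $X$ about some pair of corresponding elements.
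\item[(d)] Over some $m$-match, a tree that $M$ considers ill-founded corresponds to a tree that $N$ considers well-founded.
\end{itemize}
Once its witnesses are fixed, each condition is $\Pi^0_{m+2}$. So $A$ is $\Sigma^0_{m+3}$.

For (1), suppose that $N$ is well-founded. Then $N$ is right about well-foundedness, so (b) and (d) fail. In (a), $b$ would be standard, and would belong to $N$. In (c), $K$ would be well-founded, so $\gamma$ would be standard and $X$ would belong to $N$. So these fail too.

For (2), let $M$ be well-founded, let $\beta$ not be good, and let $j$ be the type. If $j\leq m-2$, then (a) holds with $b=\beta$.

Suppose that $j=m$. By Lemma \ref{good}, $L_\beta$ is not an $m$-model. Take a tree $K\in L_\beta$ on $\mu_m$ with neither a branch nor a rank function in $L_\beta$. If (d) fails, then $N$ correctly identifies the nodes above which $K$ is well-founded. Their ranks form a set of standard ordinals in $N$, so they are bounded below $\beta$. By admissibility, the set of these nodes and their ranks belong to $L_\beta$. Then $K$ has a rank function or a branch in $L_\beta$, a contradiction. So (d) holds.

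Finally, suppose that $j=m-1$ and that (b) and (c) fail. We show that $\beta$ is good. Let $\mathcal K$ consist of the trees on $\beta$ in $M$ that are included in a tree which $N$ considers well-founded. They are well-founded, since (b) fails. Let $\delta$ be the supremum of their ranks.

The tree of descending sequences from $\beta$ is in $\mathcal K$, because it is included in the corresponding tree for a nonstandard ordinal. Also, $\mathcal K$ is closed under attaching a copy of one tree to every node of another, using even and odd ordinals to keep the two apart. So $\delta>\beta$, and $\delta$ is closed under addition. Since (c) fails,
\begin{equation}\label{coded}
\text{every subset of $L_\beta$ in $L_\delta$ has the form $X'\cap L_\beta$ with $X'\in N$.}
\end{equation}

Suppose that $h\in L_\delta$ maps some $\mu<\beta$ cofinally into $\beta$. Take $h'\in N$ with $h'\cap L_\beta=h$. For $\xi<\mu$, the least $\eta$ with $(\xi,\eta)\in h'$ is $h(\xi)$. So $N$ can form the supremum of the range of $h$, which would be its least nonstandard ordinal. Therefore $\beta$ is regular in $L_\delta$, and $\beta=\aleph_m^{L_\delta}$.

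Let $K\in L_\delta$ be a tree on $\beta$ with no branch in $L_\delta$. By \eqref{coded}, $K=K'\cap L_\beta$ for a tree $K'\in N$. For $\gamma<\beta$, the tree $K\cap\gamma^{<\omega}$ belongs to $L_\beta$ and has no branch there. It is well-founded, as $\beta$ is a limit of admissibles. By overspill, $N$ considers $K'\cap c^{<\omega}$ well-founded for some nonstandard $c$. Hence $K\in\mathcal K$, and its rank $\rho$ is less than $\delta$. If $K\in L_\gamma$, its rank function is constructed by stage $\gamma+\omega\cdot(\rho+2)$, which is below $\delta$ when $\gamma<\delta$. So $L_\delta$ is an $m$-model and $\beta$ is good, a contradiction.
\end{proof}

Write $A^{\mathrm{sw}}=\{(M,N):(N,M)\in A\}$. Both $A$ and the complement of $A^{\mathrm{sw}}$ judge a contest correctly unless $\beta$ is good. In that case the first can err only when $M$ is well-founded, and the second only when $N$ is. The next lemma shows that a $\Sigma^0_{m+2}$ test can select one that is correct.

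\begin{lemma}\label{outer}
Assume $(\dagger)$. Then there is a lightface $\Lambda_m$ referee.
\end{lemma}
\begin{proof}
Suppose that $N$ considers $c$ good. Let $\nu_0,\dots,\nu_{m-1}$ be the infinite cardinals of $L^N_c$, and let $\nu_m=c$. Say that $c$ \emph{escapes} if, for some $i<m$, there is an $i$-match with $N$-side $\nu_0,\dots,\nu_i$ over which some element of $L^N_{\nu_{i+1}}$ is not common.

If $N$ is well-founded and $c\leq\beta$, then $c$ does not escape. Conversely, in any contest,
\begin{equation}\label{escape}
\begin{gathered}
\text{if $c$ does not escape, then either $c<\beta$,}\\
\text{or $N$ is well-founded and some $\nu_i$ equals $\beta$.}
\end{gathered}
\end{equation}
Indeed, if $i<m$ and $\nu_i<\beta$, then $\nu_0,\dots,\nu_i$ give a match. So $L^N_{\nu_{i+1}}\subseteq L_\beta$, and $\nu_{i+1}\leq\beta$. Equality is possible only in the well-founded model.

Put $(M,N)$ in $B$ if there are $j<m$, a $j$-match, and an ordinal $a$ of $N$ common over it, such that either $N$ has no good ordinal above $a$, or the least one escapes. The set $B$ is $\Sigma^0_{m+2}$.

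Suppose that $N$ is well-founded and $\beta$ is good. By Lemma \ref{good}(1), $N$ recognizes this. So, for every common $a$, the least good ordinal above $a$ is at most $\beta$, and does not escape. Thus $(M,N)\notin B$. By Lemma \ref{inner}, it follows that the complement of $A^{\mathrm{sw}}$ judges every contest in $B$ correctly. By symmetry, $A$ judges every contest in $B^{\mathrm{sw}}$ correctly.

We claim that every contest is in $B\cup B^{\mathrm{sw}}$. By symmetry, assume that $M$ is well-founded. Let $j$ be the type.

If $j<m$, use $(\dagger)$ to choose $a\in[\mu_j,\beta)$ with no good ordinal in $(a,\beta)$. Every ordinal in this interval is collapsed in $L_\beta$. So a witness in $N$ to its goodness would be a standard level, and would be correct. Hence the least good ordinal of $N$ above $a$, if there is one, is nonstandard. It escapes by \eqref{escape}, and $(M,N)\in B$.

If $j=m$, choose $a\in[\mu_{m-1},\mu_m)$ with no good ordinal in $(a,\mu_m)$. It is common over the match given by $\mu_0,\dots,\mu_{m-1}$. By Lemma \ref{good}, $\mu_m$ is not good and $\beta=\mu_m^{\mathrm{ad}}$. So the least good ordinal $c$ of $M$ above $a$, if there is one, exceeds $\beta$. Moreover, $\beta$ is not a cardinal of $L_c$, since it is not a limit of admissibles. By \eqref{escape} for the pair $(N,M)$, the ordinal $c$ escapes. So $(M,N)\in B^{\mathrm{sw}}$. This proves the claim.

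Reduce $(B^{\mathrm{sw}},B)$ to a pair $(B_0,B_1)$ of disjoint $\Sigma^0_{m+2}$ sets with the same union. Then $(B_0\cap A)\cup(B_1\setminus A^{\mathrm{sw}})$ is a referee.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmt}]
Assume $\Sigma^0_{m+3}\Det$, and fix $z$. If there were no good ordinal, the set $A$ of Lemma \ref{inner} would be a referee, contrary to Lemma \ref{friedman}. So every real belongs to a countable $m$-model, and $\Delta(\Lambda_m)\Det$ follows from Proposition \ref{upper}. The converse holds because $\Sigma^0_{m+3}\subseteq\Delta(\Lambda_m)$.

Now assume $\Lambda_m\Det$, and fix $z$. By Lemmas \ref{friedman} and \ref{outer}, there is a limit $\lambda$ of good ordinals. It is a limit of admissibles, so the reals of $L_\lambda$ form a $\beta$-model of $\Pi^1_1\CA$ containing $z$. By Lemma \ref{good}(1) and condensation, each of these reals lies in an $m$-model which is countable in $L_\lambda$. By Proposition \ref{upper}, this $\beta$-model satisfies $\Sigma^0_{m+3}\Det$.
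\end{proof}

\section{Determinacy and $\Pi^1_3$-reflection}\label{reflection}
Let $\Theta$ be a class of Borel sets closed under continuous preimages. We do not assume that $\Theta$ is definable. A $\beta$-model \emph{satisfies $\Theta\Det$} if it contains a winning strategy for every member of $\Theta$ which has a Borel code in the model.

We use two classical results. Wadge's lemma \cite[21.14]{Ke} says that, for Borel sets $A$ and $B$, either $B$ is a continuous preimage of $A$, or the complement of $A$ is a continuous preimage of $B$. A theorem of Louveau \cite{Lo} gives that a $(\Sigma^0_k)_n$ set with a Borel code $x$ has a $(\Sigma^0_k)_n$-code hyperarithmetical in $x$.

\begin{proof}[Proof of Corollary \ref{nogo}]
Let $\Gamma$ be the class paired with $\mathsf T$ in Theorem \ref{main}, and fix a real $z$.

Suppose first that $\Theta\subseteq\Delta(\Gamma)$. Put $\mathsf D=\mathsf{ACA}_0+\Delta(\Gamma)\Det$. The theory $\mathsf T$ proves $\mathsf D$, and it proves that every real belongs to a coded $\beta_2$-model. Such models satisfy all true $\Pi^1_3$ sentences. So $\mathsf T$ proves the $\Pi^1_3$ sentence $\beta(\mathsf D)$.

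Take a $\beta$-model of $\mathsf D$ containing $z$ whose ordinal height is least. It contains no coded $\beta$-model of $\mathsf D$ with $z$ as an element. So $\beta(\mathsf D)$ fails in it, and hence $\Rf(\mathsf T)$ fails. By Louveau's theorem, it satisfies $\Theta\Det$.

Suppose next that some $A\in\Theta$ is not in $\Delta(\Gamma)$. By Wadge's lemma, $\Theta$ includes $\Gamma$ or its dual. So $\Theta\Det$ implies $\Gamma\Det$, after adding a dummy first move in the dual case.

Take a $\beta$-model of $\mathsf T$ containing $z$ whose ordinal height is least. Its reals satisfy $\Rf(\mathsf T)$ but not $\beta(\mathsf T)$. By Theorem \ref{main}, $\Gamma\Det$ fails there, and so $\Theta\Det$ fails.
\end{proof}

We have treated only finite Borel ranks, and our transfer theorem starts only from the Borel classes themselves. This leaves two problems.

\begin{question}
\begin{enumerate}
\item What are the analogues of items (2) and (3) of Theorem \ref{main} at infinite Borel ranks, in particular at limit ranks?
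\item For $n\geq2$, which Wadge classes have their determinacy implied by $(\Sigma^0_{m+3})_n\Det$?
\end{enumerate}
\end{question}

\begin{thebibliography}{99}
\bibitem{Ac} P. Aczel, \emph{Quantifiers, games and inductive definitions}, Proc. Third Scandinavian Logic Symposium, North-Holland, 1975, 1--14.
\bibitem{Ag} J. P. Aguilera, \emph{The metamathematics of separated determinacy}, Invent. Math. (2025), 313--457.
\bibitem{AK} J. P. Aguilera and T. Kouptchinsky, \emph{The limits of determinacy in higher-order arithmetic}, arXiv:2411.04786.
\bibitem{AW} J. P. Aguilera and P. D. Welch, \emph{Determinacy on the edge of second-order arithmetic}, preprint.
\bibitem{Ba} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.
\bibitem{Da} M. Davis, \emph{Infinite games of perfect information}, Advances in Game Theory, Princeton Univ. Press, 1964, 85--101.
\bibitem{Fr} H. Friedman, \emph{Higher set theory and mathematical practice}, Ann. Math. Logic 2 (1971), 325--357.
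\bibitem{Ha1} S. Hachtman, \emph{Calibrating determinacy strength in levels of the Borel hierarchy}, J. Symb. Log. 82 (2017), 510--548.
\bibitem{Ha2} S. Hachtman, \emph{$\Sigma^0_3$ determinacy and $\Pi^1_2$ monotone induction}, arXiv:1509.02446.
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{KM} L. A. Ko{\l}odziejczyk and H. Michalewski, \emph{How unprovable is Rabin's decidability theorem?}, LICS 2016.
\bibitem{Lo} A. Louveau, \emph{Some results in the Wadge hierarchy of Borel sets}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983, 28--55.
\bibitem{Ma} D. A. Martin, \emph{A purely inductive proof of Borel determinacy}, Proc. Sympos. Pure Math. 42 (1985), 303--308.
\bibitem{MaBook} D. A. Martin, \emph{Determinacy of Infinitely Long Games}, book draft, 2018.
\bibitem{MS1} A. Montalb\'an and R. A. Shore, \emph{The limits of determinacy in second-order arithmetic}, Proc. Lond. Math. Soc. 104 (2012), 223--252.
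\bibitem{MS2} A. Montalb\'an and R. A. Shore, \emph{The limits of determinacy in second order arithmetic: consistency and complexity strength}, Israel J. Math. 204 (2014), 477--508.
\bibitem{PY} L. Pacheco and K. Yokoyama, \emph{Determinacy and reflection principles in second-order arithmetic}, arXiv preprint, 2022.
\bibitem{Si} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge Univ. Press, 2009.
\bibitem{Ta} K. Tanaka, \emph{Weak axioms of determinacy and subsystems of analysis I: $\Delta^0_2$ games}, Z. Math. Logik Grundlag. Math. 36 (1990), 481--491.
\bibitem{We} P. D. Welch, \emph{Weak systems of determinacy and arithmetical quasi-inductive definitions}, J. Symb. Log. 76 (2011), 418--436.
\end{thebibliography}

\end{document}
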